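\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\db}{\bar\partial}
\newcommand{\divv}{{\rm div\,}}
\newcommand{\re}{{\rm Re\,}}
\newcommand{\im}{{\rm Im\,}}
\newcommand{\av}[1]{\langle #1\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}
\title{\bf Uniqueness for inverse elastic scattering from piecewise smooth obstacles with two incoming waves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider time-harmonic elastic scattering in the plane from a piecewise smooth obstacle whose boundary is divided in an unknown way into rigid and traction-free arcs. For $\lambda\ge0$ it is proved that the far-field patterns of one compressional and one shear plane wave, at any fixed frequency, determine the obstacle and its boundary condition, provided that no component is bounded by a closed real-analytic curve. Nothing is assumed about the size, the angles or the number of components. For traction-free obstacles $\lambda+\mu>0$ is enough, and for rigid obstacles one wave is enough. If analytic components are admitted, a third wave with direction outside a countable set gives uniqueness. The main tool is a local principle which has no acoustic counterpart: at most three independent solutions of the Navier equation can satisfy boundary conditions on three arcs issuing from one point.

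\vspace{.2in} {\bf Keywords}: Uniqueness, inverse elastic scattering, piecewise smooth obstacle, mixed boundary conditions, unique continuation at a corner.
\end{abstract}

\section{Introduction and main results}
Consider a homogeneous isotropic solid of unit density which fills the exterior $D^c:=\R^2\setminus\overline D$ of a bounded obstacle $D$. Its Lam\'e constants are always assumed to satisfy $\mu>0$ and $\lambda+\mu>0$. At the frequency $\omega>0$, the displacement $u=(u_1,u_2)^T$ solves the Navier equation
\begin{equation}\label{Na}
\LL_\omega u:=\divv\sigma(u)+\omega^2u=0,\qquad \sigma(u):=\lambda(\divv u)I+\mu(\nabla u+\nabla u^T).
\end{equation}
By a smooth arc we mean the image of a compact interval under an injective $C^\infty$ map with non-vanishing derivative. On a \emph{rigid} arc we require $u=0$. On a \emph{free} (traction-free) arc we require $\sigma(u)\nu=0$, where $\nu$ is the unit normal.

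\begin{definition}
A piecewise smooth obstacle is a finite union $D$ of Jordan domains with disjoint closures, each bounded by finitely many smooth arcs which meet at angles in $(0,2\pi)$. Each arc is declared to be either rigid or free. A boundary curve of $D$, that is, a component of $\partial D$, is called exceptional if it is a closed regular real-analytic curve and all of its arcs have the same type.
\end{definition}

One corner, one point of non-analyticity, or one change of the boundary condition prevents a curve from being exceptional. Thus polygons, curvilinear polygons, closed polynomial splines and partially debonded rigid inclusions have no exceptional curves.

The obstacle is illuminated by plane waves
\begin{equation}\label{pw}
u^{in}(x)=c_p\,d\,e^{ik_px\cdot d}+c_s\,d^\perp e^{ik_sx\cdot d},\qquad (c_p,c_s)\in\C^2\setminus\{0\},
\end{equation}
where $|d|=1$, $d^\perp$ is $d$ rotated by $\pi/2$, $k_p=\omega/\sqrt{\lambda+2\mu}$ and $k_s=\omega/\sqrt\mu$. The total field $u=u^{in}+u^{sc}$ is of class $H^1$ on bounded parts of $D^c$ and satisfies \eqref{Na} and the boundary conditions in the variational sense (cf.\ \cite{BHSY}). The scattered field obeys the Kupradze radiation condition, so that
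\[
u^{sc}(x)=\frac{e^{ik_pr}}{\sqrt r}\,u_p^\infty(\hat x)\,\hat x+\frac{e^{ik_sr}}{\sqrt r}\,u_s^\infty(\hat x)\,\hat x^\perp+O(r^{-3/2}),\qquad r=|x|\to\infty,\quad \hat x=x/r.
\]
The data of the inverse problem are the far-field patterns $u^\infty:=u_p^\infty\hat x+u_s^\infty\hat x^\perp$. Our main result reads as follows.

\begin{theorem}\label{TH1}
Fix $\omega>0$ and two linearly independent plane waves \eqref{pw} whose directions are not opposite. Let $D$ and $\widetilde D$ be piecewise smooth obstacles without exceptional curves. Assume that $\lambda\ge0$, or that both obstacles are entirely free. If the far-field patterns of $D$ and $\widetilde D$ agree for both waves, then $D=\widetilde D$ and the boundary conditions coincide.
\end{theorem}

For instance, one may take a compressional and a shear wave with the same direction. The condition $\lambda\geq 0$ says that Poisson's ratio is non-negative. For rigid obstacles the second wave can be dropped.

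\begin{theorem}\label{TH2}
Let $\lambda\ge0$. Two entirely rigid piecewise smooth obstacles without exceptional curves coincide if they have the same far-field pattern for one plane wave \eqref{pw}.
\end{theorem}

Exceptional curves can be admitted at the price of one more wave.

\begin{theorem}\label{TH3}
Consider the class of all piecewise smooth obstacles if $\lambda\ge0$, and of all entirely free ones otherwise. Given $D$ in this class, at most countably many obstacles of the class share its far-field patterns for the two waves of Theorem \ref{TH1}. For every $d$ outside a countable set depending on $D$, these two patterns and that of $d\,e^{ik_px\cdot d}$ determine $D$ and its boundary condition within the class.
\end{theorem}

Elastic obstacles of general shape are known to be determined by infinitely many incident directions \cite{HH,HKS}. For finitely many prescribed waves, three kinds of a priori information have been used. The first is a bound on the size of a rigid obstacle, following Colton and Sleeman \cite{CS}; see \cite{GM,RSS}. The second is that the boundary is \emph{nowhere} analytic, as in the work of Honda, Nakamura and Sini \cite{HNS} on scalar equations. The third is that the boundary is piecewise flat. Elschner and Yamamoto \cite{EY} treated polyhedra under the boundary conditions of the third and fourth kind. Elschner and Hu \cite{EH}, whose paper is our starting point, treated connected rigid polygons with one wave, and Hu, Rana and Vashisth \cite{HRV} have recently done so for connected free polygons. These three papers depend on reflection across a line or plane. (Single-wave uniqueness for general three-dimensional obstacles is asserted in the preprint \cite{pre}, but the general problem is described as open in \cite{HRV}.)

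Our theorems need none of these assumptions. For polygons they require $\lambda\ge0$, which \cite{EH} does not, or one more wave than \cite{HRV}. They also show that elasticity differs from acoustics. It was found recently that one plane wave need not determine a sound-soft obstacle \cite{Sch,Yin,DLT}. The examples of Diao, Liu and Tao \cite[Theorem 1.4]{DLT} are connected and piecewise smooth with corners, so the acoustic analogue of Theorem \ref{TH2} is false.

The proofs rest on Theorem \ref{three}, which shows that the boundary of one obstacle cannot run into the other from the common exterior. The closest earlier result of this type is the generalized Holmgren principle of Diao, Liu and Wang \cite{DLW}. It concerns two straight segments meeting in the \emph{interior} of the domain of a solution, and it was applied there to polygons. We have to work at a \emph{boundary} point, where the solution is singular and might vanish to infinite order, and with curved arcs which may be tangent to any order. Section \ref{sec:2} proves that every non-trivial solution has a leading term at such a point. Section \ref{sec:3} counts the leading terms compatible with a third arc. Theorems \ref{TH1}--\ref{TH3} are proved in Section \ref{sec:4}, and Remark \ref{open} states what is left open.

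\section{The Navier equation near a corner}\label{sec:2}
In polar coordinates, a \emph{corner} is a set
\[
S=\{0<r<r_0,\ \theta_0(r)<\theta<\theta_1(r)\},\qquad \theta_0(0)=0,\quad \theta_1(0)=\Theta\in(0,2\pi),
\]
with $\theta_j\in C^\infty[0,r_0]$ and $r_0$ small. The exterior of a piecewise smooth obstacle has this form near each boundary point, possibly with $\Theta=\pi$. Each side $\Gamma_j=\{\theta=\theta_j(r)\}$ is rigid or free. A \emph{solution in $S$} is a real-valued $u\in H^1(S)^2$ which satisfies \eqref{Na} and the conditions on both sides. It is analytic in $S$ and smooth up to the sides away from the vertex. We shall often use Holmgren's theorem: a solution whose displacement and traction both vanish on an arc is zero.

We write $f=\OO(r^a)$ if $|\partial^\beta f|\le C_\beta r^{a-|\beta|}$ near the vertex for all multi-indices $\beta$, and likewise for functions of one variable. A \emph{term of degree} $a\in\R$ is a finite sum of functions $r^\zeta(\log r)^jW(\theta)$ with $\re\zeta=a$. If such a term is $O(r^{a+\delta})$ along a ray for some $\delta>0$, then it vanishes on that ray.

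\begin{theorem}\label{lead}
Let $u\neq0$ be a solution in $S$. Then there are $a\ge0$, $\delta\in(0,1)$ and a term $u^0\neq0$ of degree $a$ such that
\begin{equation}\label{exp}
u=u^0+\OO(r^{a+\delta}).
\end{equation}
This leading term solves $\LL_0u^0=0$ and satisfies the conditions of $\Gamma_0$ and $\Gamma_1$ on the rays $\theta=0$ and $\theta=\Theta$. If $a=0$, it is constant.
\end{theorem}

Expansions of this kind are due to Kondrat'ev \cite{Kon}. The point of the theorem is that $u^0\ne0$, which is a strong unique continuation property. Related results are those of Kozlov \cite{Koz} for elliptic problems in an angle and of Morassi, Rosset and Vessella \cite{MRV} for static elasticity at a smooth free boundary. We give a complete proof.

\subsection{Complex form of the equations}
Let $z=x_1+ix_2$, $\partial=\partial_z$, $\db=\partial_{\bar z}$ and
\[
\kappa:=\frac{\lambda+3\mu}{\lambda+\mu}>1 .
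\]
The condition $\lambda\ge0$ means $\kappa\le3$. To an arc $\Gamma_j$ we attach the number $\kappa_j:=\kappa$ if it is rigid and $\kappa_j:=-1$ if it is free.

For real $u$ put $U=u_1+iu_2$, and define $p,q$ by $\partial U=\kappa p-\bar p$ and $q=\partial\bar U$. Written as complex numbers,
\[
\LL_0u=2(\lambda+\mu)(\kappa^2-1)\,\db p,\qquad \sigma(u)\nu=2\mu\,[(p+\bar p)\nu+\bar q\,\bar\nu].
\]
Hence \eqref{Na} gives, with a constant $c_\omega>0$,
\begin{equation}\label{pq}
\db p=-c_\omega U,\qquad \db q=-\partial p-\kappa c_\omega\bar U .
\end{equation}
The traction vanishes on a free side, and the tangential derivative of $U$ vanishes on a rigid side. In both cases
\begin{equation}\label{bc}
q=\bar\nu^2(\kappa_j\bar p-p)\quad\mbox{on }\Gamma_j.
\end{equation}

Complex-valued solutions of the Lam\'e equation $\LL_0u=0$ in a sector are given by the Kolosov--Muskhelishvili formulas \cite{Mus}. For holomorphic $\varphi,\psi,\varphi_*,\psi_*$ set
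\begin{equation}\label{KM}
B_k=k\varphi(z)-z\varphi_*'(\bar z)-\psi_*(\bar z),\qquad B^*_k=k\varphi_*(\bar z)-\bar z\varphi'(z)-\psi(z).
\end{equation}
Then $u_1+iu_2=B_\kappa$, $u_1-iu_2=B^*_\kappa$ is the general solution. The corresponding combinations of the traction components on a ray are non-zero constant multiples of $\partial_rB_{-1}$ and $\partial_rB^*_{-1}$.

\subsection{The Lam\'e equation in a sector}
For $\zeta\in\C$ define $\A(\zeta):H^2(0,\Theta)^2\to L^2(0,\Theta)^2\times\C^4$ by applying $\LL_0$ and the boundary operators of the rays $\theta=0,\Theta$ to $r^\zeta W(\theta)$ and setting $r=1$. This is a polynomial family of Fredholm operators of index zero. Its characteristic function is the classical one of Williams \cite{Wil},
\begin{equation}\label{det}
\mathcal D(\zeta)=\kappa_0^2+\kappa_1^2-2\kappa_0\kappa_1\cos2\zeta\Theta-4\zeta^2\sin^2\Theta .
\end{equation}

\begin{lemma}\label{res}
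The inverse $\A(\zeta)^{-1}$ is meromorphic. There is an integer $\ell$ such that $\|\A(\zeta)^{-1}\|\le C|\zeta|^\ell$
\begin{itemize}
\item[(i)] in each vertical strip, for large $|\im\zeta|$;
\item[(ii)] uniformly on all lines $\re\zeta=\tau$ with $\tau$ large and $\sin2\tau\Theta=-{\rm sgn}(\kappa_0\kappa_1)$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $|\zeta|\ge1$. We first solve $\LL_0(r^\zeta W)=r^{\zeta-2}f$ without boundary conditions. The operator $\LL'=(\lambda+2\mu)\Delta-(\lambda+\mu)\nabla\divv$ satisfies $\LL_0\LL'=\mu(\lambda+2\mu)\Delta^2$. So we may take $r^\zeta W=\LL'(r^{\zeta+2}Y)$, where
\[
\mu(\lambda+2\mu)(\partial_\theta^2+\zeta^2)(\partial_\theta^2+(\zeta+2)^2)Y=f .
\]
Each first order factor has a right inverse of norm at most $\Theta$ on $L^2(0,\Theta)$, obtained by integrating from the appropriate end point. Thus $\|W\|_{H^2}\le C|\zeta|^6\|f\|_{L^2}$.

Next, four homogeneous solutions arise by taking one potential in \eqref{KM} to be the $\zeta$-th power and the others zero. If $\im\zeta\ge0$, multiply those belonging to $\varphi_*,\psi_*$ by $e^{i\zeta\Theta}$. Otherwise multiply the other two by $e^{-i\zeta\Theta}$. The four angular functions are then polynomially bounded in $\zeta$. Before this scaling, and apart from the factors coming from $\partial_r$, the rows of the boundary matrix for a ray $\theta$ of type $k$ are
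\[
e^{-i\zeta\theta}\,(ke^{2i\zeta\theta},\,-\zeta e^{2i\theta},\,0,\,-1),\qquad
e^{i\zeta\theta}\,(-\zeta e^{-2i\theta},\,ke^{-2i\zeta\theta},\,-1,\,0),
\]
with columns in the order $\varphi,\varphi_*,\psi,\psi_*$. The determinant for $\theta=0,\Theta$ is $\pm\mathcal D(\zeta)$. By Cramer's rule, $\A(\zeta)^{-1}$ exists and is polynomially bounded wherever
\begin{equation}\label{low}
|\mathcal D(\zeta)|\ge c\,e^{2\Theta|\im\zeta|}.
\end{equation}
This is clear in case (i). In case (ii), with $\zeta=\tau+i\xi$,
\begin{align*}
\im\mathcal D&=-2|\kappa_0\kappa_1|\sinh2\xi\Theta-8\tau\xi\sin^2\Theta,\\
\re\mathcal D&=\kappa_0^2+\kappa_1^2-4(\tau^2-\xi^2)\sin^2\Theta .
\end{align*}
The first formula gives \eqref{low} for $|\xi|\ge1$, and the second gives it for $|\xi|\le1$ and large $\tau$. Meromorphy follows from the analytic Fredholm theorem.
\end{proof}

\begin{lemma}\label{alt}
A solution $u$ in $S$ either has a leading term as described in Theorem \ref{lead}, or it is $O(\exp(-r^{-\delta}))$, together with all derivatives, for some $\delta>0$.
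\end{lemma}
\begin{proof}
In the variables $t=\log r$ and $\vartheta=\Theta(\theta-\theta_0(r))/(\theta_1(r)-\theta_0(r))$, the boundary value problem takes the form
\begin{equation}\label{strip}
\A(\partial_t)u=e^t\mathcal Ru,\qquad t<t_0,\quad 0<\vartheta<\Theta .
\end{equation}
Here $\mathcal R$ has order two in the strip and order one on its sides, and its coefficients are bounded with all derivatives. The local estimates for elliptic boundary value problems, rescaled to discs and half-discs of radius comparable to $h\le 1$, give
\begin{equation}\label{loc}
\|u\|_{H^m(|t-s|<h)}\le C_mh^{-m}\|u\|_{L^2(|t-s|<2h)},\qquad s<t_0-2 .
\end{equation}
Since $H^1(S)$ embeds in every Lebesgue space with finite exponent, it follows that $a:=\sup\{b:u=\OO(r^b)\}\ge0$.

Suppose that $a<\infty$. Let $v=\chi(t)u$, where $\chi=1$ near $-\infty$ and $\chi=0$ for $t>t_0-3$, and let $F=\A(\partial_t)v$. The transform $\hat v(\zeta)=\int e^{-\zeta t}v\,dt$ is holomorphic for $\re\zeta<a$. By \eqref{strip}, $\hat F$ is holomorphic for $\re\zeta<a+1$ and decreases rapidly in vertical strips. By Lemma \ref{res} (i), there is $\delta\in(0,1)$ such that $\hat v=\A^{-1}\hat F$ has no poles with $a<\re\zeta\le a+\delta$, and we may move the line of integration in the inversion formula to $\re\zeta=a+\delta$. The residues form a term $u^0$ of degree $a$ with $\A(\partial_t)u^0=0$. The remainder is $\OO(r^{a+\delta})$; its higher $\vartheta$-derivatives are controlled by the differential equation. By the definition of $a$ we have $u^0\ne0$. The angular functions in $u^0$ are entire and $\vartheta-\theta=\OO(r)$, so replacing $\vartheta$ by $\theta$ gives \eqref{exp}. If $a=0$, then $\nabla u^0$ is a square integrable term of degree $-1$, and hence zero.

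Now suppose that $a=\infty$. Take $\tau$ as in Lemma \ref{res} (ii), define $s$ by $e^s=\tau^{-\ell-3}$, and put
\[
\|u\|_{m,s'}:=\sum_{|\beta|\le m}\|e^{-\tau(t-s)}\partial_{t,\vartheta}^\beta u\|_{L^2(t<s')}<\infty .
\]
Let $v=\chi(t-s)u$, where now $\chi=1$ on $(-\infty,0]$ and $\chi=0$ on $[1/2,\infty)$. Plancherel's theorem on the line $\re\zeta=\tau$ bounds $\|u\|_{0,s}$ by a constant times the weighted $L^2$ norm of $\partial_t^\ell\A(\partial_t)v$. For $t\ge s$ the weight is at most one, and all derivatives of $u$ are bounded. Using \eqref{strip}, and then \eqref{loc} with $h=1/\tau$, we obtain
\[
\|u\|_{0,s}\le C\big(e^s\|u\|_{\ell+2,s+1/2}+1\big)\le Ce^s\tau^{\ell+2}(\|u\|_{0,s}+1)+C
\]
with $C$ independent of $\tau$. As $e^s\tau^{\ell+2}=1/\tau$, we get $\|u\|_{0,s}\le C$ for large $\tau$. Therefore $\|u\|_{L^2(t<s-1)}\le Ce^{-\tau}$. The admissible $\tau$ form an arithmetic progression, so \eqref{loc} yields the second alternative for any $\delta<1/(\ell+3)$.
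\end{proof}

\subsection{Unique continuation from the vertex}
The next lemma completes the proof of Theorem \ref{lead}. It uses Carleman's weighted identity for $\db$. The boundary term produced by $p$ has no sign, and we cancel it against that of a modification of $q$.

\begin{lemma}
In the second case of Lemma \ref{alt} we have $u=0$.
\end{lemma}
\begin{proof}
For real $w$ and complex $f$ on a domain $\Omega$, integration by parts gives
\begin{equation}\label{carl}
\begin{split}
\int_\Omega|\db f|^2e^{2w}={}&\int_\Omega\Big(|\partial f+2f\partial w|^2+\tfrac12\Delta w\,|f|^2\Big)e^{2w}\\
&-\frac12\int_{\partial\Omega}\Big(\partial_\nu w\,|f|^2+\im(\bar f\,\partial_sf)\Big)e^{2w},
\end{split}
\end{equation}
where $\nu$ is the outer normal and $s$ is positively oriented arc length. Fix $0<\varepsilon<\min(\delta,1/2)$. For $\tau\ge1$ set
\[
T=\tau r^{-\varepsilon},\qquad w=T\cos\big(\tfrac\varepsilon2(\theta-\tfrac\Theta2)\big),\qquad \Omega=S\cap\{r<r_1\}.
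\]
If $r_1<1$ is small, then
\begin{equation}\label{wt}
\Delta w\ge cT/r^2,\quad |\nabla w|\le CT/r\quad\mbox{in }\Omega,\qquad -\partial_\nu w\ge cT/r\quad\mbox{on the sides}.
\end{equation}
The constants $c,C$ do not depend on $\tau$, $r_1$ or the parameter $\eta\in(0,1)$ introduced below.

Extend $\Gamma_j$ smoothly through the vertex. Let $\varrho_j$ be the signed distance from the extended curve, and let $n_j=2\db\varrho_j$, so that $|n_j|=1$. Take cut-off functions $\chi_j(\theta)$ with disjoint supports, equal to one near $\theta_j(0)$. Put
\[
\beta_1=\sum_{j=0,1}\chi_j\bar n_j^2,\qquad \beta_2=\sum_{j=0,1}2\chi_j\varrho_j/n_j,\qquad Q=q+\beta_1p+\beta_2\,\partial p .
\]
By \eqref{bc}, $Q=\kappa_j\bar n_j^2\bar p$ on $\Gamma_j$. Let $y=(\theta-\theta_0(r))(\theta_1(r)-\theta)$. Where $\chi_j\equiv1$ we have $|\db\beta_2-1|\le C|\varrho_j|\le Cry$. Elsewhere $y\ge c$ and $|\db\beta_2|\le C$. Therefore \eqref{pq} gives
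\[
|\db Q|\le C\big((ry+y^2)|\partial p|+|p|/r+|U|\big).
\]
Choose a smooth $\rho(\theta)>0$ equal to $1/|\kappa_j|$ near $\theta_j(0)$. We add the identities \eqref{carl} for
\[
f_1=\bar U,\qquad f_2=p,\qquad f_3=\rho\,e^{-\eta\sqrt T y}\,Q .
\]
The vertex contributes nothing, because $\varepsilon<\delta$.

On $\Gamma_j$ we have $f_3=\pm\bar n_j^2\bar f_2$, so that $\im(\bar f_2\partial_sf_2+\bar f_3\partial_sf_3)=O(|p|^2)$. Also $|\partial_sf_1|\le C|p|$ by \eqref{bc}. By \eqref{wt}, the total contribution of the sides to the right of \eqref{carl} is thus non-negative for large $\tau$.

The volume terms on the right are at least $c\int_\Omega X^2e^{2w}$, where
\[
X^2=|\partial p+2p\,\partial w|^2+Tr^{-2}(|f_1|^2+|f_2|^2+|f_3|^2).
\]
Note that $|\partial p|\le C\sqrt TX$. On the left we have $|\db f_1|\le C|p|$, $|\db f_2|\le C|U|$ and
\[
|\db f_3|\le C\Big(\frac{1+\eta\sqrt T}{r}|f_3|+\Big(\frac r{\eta\sqrt T}+\frac1{\eta^2T}\Big)|\partial p|+\frac{|p|}r+|U|\Big).
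\]
Altogether,
\[
|\db f_1|+|\db f_2|+|\db f_3|\le C\Big(\eta+\frac{r_1}\eta+\frac1{\eta^2\sqrt\tau}\Big)X .
\]
Choose first $\eta$ small, then $r_1$ small, and then $\tau$ large. The left side is absorbed, and only the integral over the arc $r=r_1$ remains. Hence
\[
\int_\Omega|U|^2e^{2w}=O\big(\tau\exp(2\tau r_1^{-\varepsilon})\big)\qquad\mbox{as }\tau\to\infty .
\]
This forces $U=0$ near the vertex, and $u=0$ by analyticity.
\end{proof}

\section{Three-arc principles}\label{sec:3}
We now add to the corner $S$ a third arc $\Gamma_2=\{\theta=\theta_2(r)\}$, rigid or free. Here $\theta_2\in C^\infty[0,r_0]$ and $\theta_0(r)<\theta_2(r)<\theta_1(r)$ for $r>0$. The arc may be tangent to a side at the vertex.

\begin{theorem}\label{three}
Let $V$ be the real vector space of all solutions in $S$ which also satisfy the condition on $\Gamma_2$.
\begin{itemize}
\item[(i)] If $\lambda\ge0$, or if all three arcs are free, then $\dim V\le3$.
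\item[(ii)] If $\lambda\ge0$ and all three arcs are rigid, then $\dim V\le1$.
\end{itemize}
\end{theorem}

The space $V$ need not be trivial. For example, Lam\'e's mode $u=(-\partial_2\phi,\partial_1\phi)^T$ with $\phi=\cos(k_sx_1/\sqrt2)\cos(k_sx_2/\sqrt2)$ is free on both coordinate axes. For the Helmholtz equation no bound holds at all, since every function $\sin(ax_1)\sin(bx_2)$ with $a^2+b^2=k^2$ vanishes on both axes.

\subsection{Three rays for the Lam\'e equation}
\begin{lemma}\label{rays}
Take three distinct rays, each rigid or free, in a closed sector of opening less than $2\pi$. Let $\mathcal E$ be the complex space of finite sums of terms of positive degree which solve $\LL_0u=0$ in the sector and satisfy the three conditions. Then $\dim\mathcal E\le1$ if all rays are free, or if all are rigid and $\kappa\le3$. If both types occur and $\kappa\le3$, then $\dim\mathcal E\le3$.
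\end{lemma}
\begin{proof}
The space $\mathcal E$ is invariant under $r\partial_r$, so it splits according to the exponent $\zeta$. Fix $\zeta$ with $\re\zeta>0$, and let $\Lambda=z\,d/dz$ act on $\mathcal P=z^\zeta\C[\log z]$. Since $\Lambda-\zeta$ is differentiation in $\log z$, the operator $f(\Lambda)$ is defined for every $f$ holomorphic near $\zeta$. The dimension of its kernel is the order of the zero of $f$ at $\zeta$. In particular $\Lambda$ is invertible.

A solution with exponent $\zeta$ has unique potentials \eqref{KM} in $\mathcal P$. Indeed, $\varphi'$ and $\varphi_*'$ are recovered from $\partial B_\kappa=\kappa\varphi'-\varphi_*'$ and $\db B_\kappa^*=\kappa\varphi_*'-\varphi'$, and then $\psi,\psi_*$ from \eqref{KM}. Since $\re\zeta>0$, the condition on a ray $\theta=\alpha$ of type $k$ is $B_k=B_k^*=0$, that is,
\[
\psi_*=ke^{2i\alpha\Lambda}\varphi-e^{2i\alpha}\Lambda\varphi_*,\qquad \psi=ke^{-2i\alpha\Lambda}\varphi_*-e^{-2i\alpha}\Lambda\varphi .
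\]
At most one pair of the rays is opposite. Rotate and relabel so that the rays have angles $0,\alpha_1,\alpha_2$ and types $\kappa_0,\kappa_1,\kappa_2$, where $\sin\alpha_1\ne0$, and $\alpha_2=\pm\pi$ if there is an opposite pair. Eliminating $\psi,\psi_*$ gives, for $j=1,2$,
\begin{equation}\label{el}
\begin{split}
(\kappa_je^{2i\alpha_j\Lambda}-\kappa_0)\varphi&=(e^{2i\alpha_j}-1)\Lambda\varphi_*,\\
(\kappa_je^{-2i\alpha_j\Lambda}-\kappa_0)\varphi_*&=(e^{-2i\alpha_j}-1)\Lambda\varphi .
\end{split}
\end{equation}
For $j=1$ this reads $\Lambda\varphi_*=M_+\varphi$ and $\Lambda\varphi=M_-\varphi_*$, where
\[
M_\pm=(\kappa_1e^{\pm2i\alpha_1\Lambda}-\kappa_0)/(e^{\pm2i\alpha_1}-1).
\]
So the solution is determined by $\varphi$. The functions $\varphi$ which occur form a $\Lambda$-invariant space $\Phi_\zeta$, and on this space \eqref{el} implies
\begin{equation}\label{MN}
M_+M_-=\Lambda^2,\qquad \kappa_je^{\pm2i\alpha_j\Lambda}=\kappa_0+(e^{\pm2i\alpha_j}-1)M_\pm .
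\end{equation}
Multiplying the identities for the two signs removes the exponentials of $\Lambda$:
\begin{equation}\label{key}
\kappa_j^2-\kappa_0^2=2\sin^2\alpha_j\,[2\Lambda^2-\kappa_0(M_++M_-)]+2i\kappa_0\sin\alpha_j\cos\alpha_j\,(M_+-M_-).
\end{equation}

\emph{Case 1: no two rays are opposite.} Then $\sin\alpha_1\sin\alpha_2\sin(\alpha_1-\alpha_2)\ne0$, and the two equations \eqref{key} can be solved:
\[
2\Lambda^2-\kappa_0(M_++M_-)=c_1,\qquad \kappa_0(M_+-M_-)=c_2 .
\]
The constants $c_1,c_2$ do not depend on $\zeta$. By \eqref{MN}, $P(\Lambda)=0$ on $\Phi_\zeta$, where
\[
P(x)=(2x^2-c_1)^2-c_2^2-4\kappa_0^2x^2 .
\]
This even quartic has at most two zeros in the right half-plane, counted with multiplicity. Thus $\dim\mathcal E\le2$. If all rays have the same type, then $c_1=c_2=0$ and there is only the simple zero $|\kappa_0|$.

\emph{Case 2: $\alpha_2=\pm\pi$.} If $\Phi_\zeta\ne0$, then \eqref{key} gives $\kappa_2=\kappa_0$, and \eqref{MN} gives $e^{2\pi i\Lambda}=1$. So $\zeta=n$ is a positive integer and $\Phi_n$ is spanned by $z^n$. The identity $M_+M_-=\Lambda^2$ becomes
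\begin{equation}\label{int}
(\kappa_1-\kappa_0)^2+4\kappa_0\kappa_1\sin^2n\alpha=4n^2\sin^2\alpha ,
\end{equation}
where $\alpha\in(0,\pi/2]$ and $\alpha\equiv\pm\alpha_1$ mod $\pi$. It remains to count the solutions $n$. Put $x=n\alpha$.

If the rays are free, \eqref{int} says $|\sin n\alpha|=n\sin\alpha$, so $n=1$.

If they are rigid, it says $\kappa|\sin x|=n\sin\alpha$. For $\alpha=\pi/2$ this forces $n=\kappa$. Let $\alpha<\pi/2$. There is at most one solution with $x\le\pi$, since $\sin x/x$ is strictly decreasing there. There is none with $x>\pi$, because then $n\ge3$ and $n\sin\alpha>3|\sin x|$. Indeed, for $n=3$ we have $|\sin x|=(4\sin^2\alpha-3)\sin\alpha<\sin\alpha$. For $n\ge4$ and $x\le5\pi/4$ we have $n\sin\alpha\ge4\sin(\pi/4)>3|\sin x|$. For $n\ge4$ and $x>5\pi/4$ we have $n\sin\alpha\ge4\sin(5\pi/16)>3$.

If $\kappa_0\ne\kappa_1$, it says $n^2\sin^2\alpha+\kappa\sin^2x=(\kappa+1)^2/4\le4$. Hence $x\le\frac\pi2 n\sin\alpha\le\pi$. The left side has the form $f(x)=cx^2+\kappa\sin^2x$. Since $f'(0)=0$ and $f''$ has at most two zeros in $(0,\pi)$, Rolle's theorem allows at most three solutions.
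\end{proof}

\subsection{Three arcs for the Navier equation}
\textbf{Proof of Theorem \ref{three}.} By Theorem \ref{lead}, each non-zero $u\in V$ has a leading term. A finite dimensional subspace of $V$, filtered by the degree, has a basis whose leading terms are linearly independent. So it suffices to bound the dimension of the span $V^0$ of all leading terms.

\emph{Step 1: $0<\theta_2(0)<\Theta$.} By \eqref{exp}, every leading term satisfies the condition of $\Gamma_2$ on the ray $\theta=\theta_2(0)$. Those of positive degree belong to $\mathcal E$. Those of degree zero are constant vectors, and they can occur only if all arcs are free. Lemma \ref{rays} gives the bounds $2+1$, $1$ and $3$ in the free, rigid and mixed case respectively.

\emph{Step 2: tangency with a rigid arc.} By symmetry we assume from now on that $\theta_2(0)=0$. Near the vertex, $\Gamma_0$ and $\Gamma_2$ are graphs
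\[
x_2=g(s)\mp\tfrac12h(s),\qquad s=x_1\ge0,
\]
where $g,h$ are smooth up to $s=0$, both are $\OO(s^2)$, and $h(s)>0$ for $s>0$. If one of these arcs is rigid and the other is free, then $u^0$ and its traction vanish on the ray $\theta=0$. If both are rigid, then each component of $\partial_2u$ has a zero on every vertical segment between them, so that $u^0=\partial_2u^0=0$ on the ray. In both cases Holmgren's theorem gives $u^0=0$. Thus $V=0$.

\emph{Step 3: two tangent free arcs.} The region between the arcs is a thin beam, and we use its exact balance laws. (Beam models for elastic cusps also appear in spectral theory; see \cite{Naz}.) Let $u\in V$ have degree $a$, and write $u^0(s,0)=(X_u(s),Y_u(s))^T$. This trace determines $u^0$ by Holmgren's theorem. On the ray $\theta=0$ the stresses of $u^0$ satisfy $\sigma_{12}=\sigma_{22}=\partial_2\sigma_{22}=0$. Hence, on that ray,
\[
\sigma_{11}(u^0)=EX_u',\qquad \partial_2\sigma_{11}(u^0)=-EY_u'',\qquad E:=\frac{4\mu(\lambda+\mu)}{\lambda+2\mu}.
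\]
Let $\av F(s)=\int_{-1/2}^{1/2}F(s,g+\xi h)\,d\xi$ denote the mean over a cross-section. Integration by parts gives
\[
[F](s):=h^{-2}\av{(x_2-g)F}=\int_{-1/2}^{1/2}\Big(\frac18-\frac{\xi^2}2\Big)\partial_2F(s,g+\xi h)\,d\xi .
\]
Put $m_u=\av{\sigma_{11}(u)}$ and $b_u=[\sigma_{11}(u)]$. By \eqref{exp},
\begin{equation}\label{as}
\begin{gathered}
\av{u_2}=Y_u+\OO(s^{a+\delta}),\qquad m_u=EX_u'+\OO(s^{a-1+\delta}),\\
b_u=-\tfrac E{12}Y_u''+\OO(s^{a-2+\delta}).
\end{gathered}
\end{equation}
Since both arcs are free, \eqref{Na} implies for every smooth function $\phi$ that
\[
(h\av{\sigma_{i1}\phi})'=h\av{\sigma_{i1}\partial_1\phi+\sigma_{i2}\partial_2\phi-\omega^2u_i\phi},\qquad i=1,2 .
\]
Taking $\phi=1$ and $\phi=x_2-g(x_1)$, we find
\begin{gather}
(hm_u)'=-\omega^2h\av{u_1},\qquad (h\av{\sigma_{12}})'=-\omega^2h\av{u_2},\label{force}\\
(h^3b_u)'=h\av{\sigma_{12}}-g'hm_u-\omega^2h^3[u_1].\notag
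\end{gather}
Differentiating the last equation and dividing by $h$ yields
\begin{equation}\label{bend}
\begin{split}
\omega^2\av{u_2}+g''m_u+\frac{(h^3b_u)''}h&=\omega^2\big(g'\av{u_1}-3hh'[u_1]-h^2[u_1]'\big)\\
&=\OO(s^{a+\delta}).
\end{split}
\end{equation}
No lower bound on $h$ is needed here, because
\begin{equation}\label{noh}
(h^3b)''/h=(6h'^2+3hh'')b+6hh'b'+h^2b'' .
\end{equation}
Below, $\epsilon>0$ is arbitrarily small and accounts for logarithms.

Suppose first that $h=cs^2+\OO(s^3)$ with $c>0$. Integrating the first equation in \eqref{force} from $0$ gives $m_u=O(s^{a+1-\epsilon})$. Hence $X_u$ is constant. The terms of degree $a$ in \eqref{bend} then give the Euler equation
\[
Ec^2(s^6Y_u'')''=12\,\omega^2s^2Y_u .
\]
Its indicial equation $\zeta(\zeta-1)(\zeta+3)(\zeta+4)=12\omega^2/(Ec^2)$ is invariant under $\zeta\mapsto-3-\zeta$. So it has at most two roots with $\re\zeta\ge0$, counted with multiplicity. Thus $\dim V^0\le1+2$.

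Otherwise $h=\OO(s^3)$, which includes contact of infinite order. Then \eqref{as}, \eqref{bend} and \eqref{noh} give
\begin{equation}\label{gm}
g''m_u=-\omega^2Y_u+\OO(s^{a+\delta}).
\end{equation}
Let $v\in V$ be a second solution, of degree $a'$, and write $\mathcal W(f_1,f_2)=f_1'f_2-f_1f_2'$. Eliminating $h'/h$ from the first equation in \eqref{force} for $u$ and $v$, we get
\begin{equation}\label{wr}
\mathcal W(m_u,m_v)=\omega^2(\av{v_1}m_u-\av{u_1}m_v).
\end{equation}
The right side is $O(s^{a+a'-1-\epsilon})$. By \eqref{as}, the term $\mathcal W(X_u',X_v')$ of degree $a+a'-3$ must vanish. Next multiply \eqref{wr} by $(g'')^2$. The left side becomes $\mathcal W(g''m_u,g''m_v)$, and the right side becomes $O(s^{a+a'-\epsilon})$ by \eqref{gm}. Using \eqref{gm} again, the term $\mathcal W(Y_u,Y_v)$ of degree $a+a'-1$ must vanish too. Analytic functions with zero Wronskian are linearly dependent. Hence all the $X_u'$ lie in one space of dimension at most one, and so do all the $Y_u$. Thus $\dim V^0\le2+1$.
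$\hfill\Box$

\section{Uniqueness for the inverse problem}\label{sec:4}
For a piecewise smooth obstacle $D$, let $V_D$ be the real span of the real and imaginary parts of its total fields for the incident waves under consideration. The use of both parts to double the number of solutions goes back at least to \cite{Gin}.

\begin{lemma}\label{dim}
For the two waves of Theorem \ref{TH1} we have $\dim V_D=4$. For one wave we have $\dim V_D=2$.
\end{lemma}
\begin{proof}
Let $u=u^{in}+u^{sc}$ be a complex linear combination of the total fields with $\re u=0$. The trigonometric polynomial $u^{in}+\overline{u^{in}}$ tends to zero at infinity, so it vanishes. Since the directions are not opposite, $u^{in}$ and $\overline{u^{in}}$ have no wave vector in common. Hence $u^{in}=0$, and the combination is trivial.
\end{proof}

\begin{lemma}\label{zero}
In the situation of Theorem \ref{TH1}, there is a real-analytic function $F\not\equiv0$ on $D^c$ which vanishes on every arc where all $u\in V_D$ are rigid, and on every arc where all are free. For rigid arcs this also holds with one wave.
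\end{lemma}
\begin{proof}
On a rigid arc $|u|^2=0$, and on a free arc $\det\sigma(u)=0$. So it suffices to show that, with two waves, $\det\sigma(u)\not\equiv0$ for some $u\in V_D$.

Assume the contrary. Choose $u_*\in V_D$ and a small disc in which $\sigma(u_*)\ne0$. There $\sigma(u_*)$ is a multiple of $e\otimes e$ for an analytic unit field $e$. As $\det\sigma(u+cu_*)=0$ for all $c\in\R$, every $u\in V_D$ has $\sigma(u)=f\,e\otimes e$ with a scalar function $f$. Denoting $e\cdot\nabla$ by a prime, we get from \eqref{Na} and Hooke's law
\[
\omega^2u=-(f'+f\,\divv e)\,e-fe',\qquad e\cdot u'=f/E .
\]
Hence $(f'+f\,\divv e)'=(|e'|^2-\omega^2/E)f$ along an integral curve of $e$. Since $\dim V_D>2$, some $u\ne0$ has $f=f'=0$ at one point of the curve, and so along the whole curve. Then $u$ and $\sigma(u)$ vanish there, contrary to Holmgren's theorem.
\end{proof}

The next proposition describes how two obstacles with the same data can differ.

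\begin{proposition}\label{str}
Let $D,\widetilde D$ satisfy the hypotheses of Theorem \ref{TH1} or Theorem \ref{TH2}, including equality of the data, but allow exceptional curves. Let $G$ be the unbounded component of $D^c\cap\widetilde D^c$. Then every $x\in\partial G$ lies either
\begin{itemize}
\item[(i)] on a common boundary curve of $D$ and $\widetilde D$, or
\item[(ii)] on an exceptional curve $\mathcal C$ of one obstacle which is contained in the exterior of the other.
\end{itemize}
In case (ii), $G$ contains a one-sided neighborhood of $\mathcal C$, and the total fields of both obstacles satisfy the boundary condition of $\mathcal C$.
\end{proposition}
\begin{proof}
By Rellich's lemma, applied to the compressional and shear parts, corresponding total fields agree in $G$.

Suppose that $x\in\partial G\setminus\partial D$. Then $x\in D^c$, and $x$ lies on a boundary curve $\mathcal C$ of $\widetilde D$. Let $\gamma$ be the component of $\mathcal C\cap D^c$ containing $x$. Each point of $\gamma$ is the center of a disc $B\subset D^c$ for which $B\cap\widetilde D^c$ is connected. The points for which this set lies in $G$ form an open and closed subset of $\gamma$ containing $x$. So $G$ contains a one-sided neighborhood of $\gamma$, and all $u\in V_D$ satisfy the boundary conditions of $\widetilde D$ on $\gamma$.

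If $\gamma\ne\mathcal C$, then $\gamma$ has an end point on $\partial D$. Near this point $D^c$ is a corner and $\gamma$ is a third arc in it. Theorem \ref{three} then contradicts Lemma \ref{dim}. Hence $\mathcal C=\gamma\subset D^c$.

To see that $\mathcal C$ is analytic, let $\gamma_1,\gamma_2\subset\mathcal C$ be the two short smooth arcs issuing from an arbitrary point $y\in\mathcal C$. They lie in the zero set of the function $F$ of Lemma \ref{zero}. By Puiseux's theorem, each of them is the graph over its tangent of a convergent fractional power series. Since the arcs are $C^\infty$ up to $y$, only integer powers occur. Thus each $\gamma_j$ extends to a regular analytic arc $\widehat\gamma_j$ through $y$, on which its boundary condition continues to hold for $V_D$. If $\widehat\gamma_1$ and $\widehat\gamma_2$ are different near $y$, then $y$ is an isolated point of intersection. In that case one side of $\widehat\gamma_1$ is a corner with $\Theta=\pi$, and $\gamma_2$ is a third arc in it. This is again impossible. So $\mathcal C$ is a regular analytic curve. If it carried both boundary conditions, each would hold on all of $\mathcal C$ by analyticity, contrary to Holmgren's theorem. This proves (ii). The case $x\in\partial G\setminus\partial\widetilde D$ is symmetric.

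Finally let $x\in Z:=\partial G\cap\partial D\cap\partial\widetilde D$. The finitely many curves of type (ii) have positive distance from $x$, so $\partial G\cap B\subset Z$ for a small disc $B$ around $x$. Then $G\cap B$ is open and closed in each of the connected sets $D^c\cap B$ and $\widetilde D^c\cap B$, and so it equals both. Hence $Z$ is open and closed in $\partial D$ and in $\partial\widetilde D$, which gives (i).
\end{proof}

\noindent\textbf{Proof of Theorems \ref{TH1} and \ref{TH2}.} Case (ii) of Proposition \ref{str} is excluded by assumption. Hence $G$ has no boundary points in the connected sets $D^c$ and $\widetilde D^c$. It follows that $D^c=G=\widetilde D^c$ and $D=\widetilde D$. If some arc were rigid for one obstacle and free for the other, the total fields would vanish by Holmgren's theorem, contradicting Lemma \ref{dim}.
$\hfill\Box$

\medskip
\noindent\textbf{Proof of Theorem \ref{TH3}.} Let $\mathcal F$ be the family of obstacles in the class with the same two far-field patterns as $D$. As in the last proof, the boundary condition of a member of $\mathcal F$ is determined by its shape. Enclose the closures of its components in Jordan polygons $P_1,\dots,P_m$ with rational vertices and disjoint closures, and choose a rational point $y_i$ in the $i$-th component. There are countably many such choices. So we may restrict attention to the members of $\mathcal F$ which admit the same $P_i$ and $y_i$.

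Take two of them, with $i$-th components $K$ and $\widetilde K$. Their set $G$ contains $\partial P_i$ but not $y_i$, so $\partial G$ meets $\partial K\cup\partial\widetilde K$. Since $y_i\in K\cap\widetilde K$, Proposition \ref{str} shows that either $K=\widetilde K$ or one of them contains the closure of the other. In the latter case, the total fields of the obstacle with the smaller component satisfy a boundary condition on the boundary of the larger one.

Thus the $i$-th components form a chain, ordered by area, with pairwise disjoint boundaries. Choose countably many of the obstacles such that every element of the chain contains the $i$-th component of one of them. All remaining boundaries in the chain lie in the zero sets of the corresponding functions $F$ of Lemma \ref{zero}. Such a zero set is locally a finite union of arcs and points, so it contains at most countably many disjoint closed curves. Hence each chain is countable, and so is $\mathcal F$.

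The last assertion follows from Schiffer's eigenvalue argument (see \cite{CS}). Let $\widetilde D\in\mathcal F$ be different from $D$. Then there is a curve $\mathcal C$ as in Proposition \ref{str} (ii), say $\mathcal C\subset\partial\widetilde D\cap D^c$; the other case is symmetric. Let $\Omega$ be the part of $D^c$ inside $\mathcal C$, which is a bounded Lipschitz domain. If the two far-field patterns for $d\,e^{ik_px\cdot d}$ agree, then the total field of $D$ for this wave is an eigenfunction of $-\LL_0$ in $\Omega$ with eigenvalue $\omega^2$, under boundary conditions which do not depend on $d$. Total fields for different $d$ are linearly independent in $\Omega$, by analyticity and their behavior at infinity. By Korn's inequality the eigenspace has finite dimension, so only finitely many $d$ occur. Taking the union over $\widetilde D\in\mathcal F\setminus\{D\}$ finishes the proof.
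$\hfill\Box$

\begin{remark}\label{open}
The following questions are not settled here. We do not know whether case (ii) of Proposition \ref{str} can actually occur, that is, whether the exclusion of exceptional curves in Theorems \ref{TH1} and \ref{TH2} is necessary. We also do not know whether one wave suffices in Theorem \ref{TH1}. Finally, the argument is two-dimensional. In three dimensions, anti-plane shear waves along an edge solve a scalar Helmholtz equation, so the analogue of Theorem \ref{three} fails.
\end{remark}

\end{document}
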